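\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Direct Proof of the Sharp Condition for the Loewner Equation to Generate Quasislits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of D. Marshall, S. Rohde and J. Lind, a driving term with
H\"older-$\frac12$ norm less than 4 generates a quasislit. We give a short
proof by writing down a quasiconformal map that carries a vertical segment
onto the slit.
\end{abstract}

\subsection*{Introduction}

Loewner's differential equation describes a growing slit by means of a single
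real function, the driving term. It dates from 1923, and it is best known for
its part in de Branges' proof of the Bieberbach conjecture \cite{dB} and in
Schramm's definition of SLE \cite{S}. Every slit has a continuous driving term,
but a continuous driving term need not produce a slit. Marshall and Rohde
\cite{MR} showed that it produces a quasislit when its H\"older-$\frac12$ norm
is small, and Lind \cite{L} showed that the threshold is exactly 4.

We prove this theorem directly from the differential equation. On each side of
the singularity we place a moving barrier that solutions can cross only once.
Recording when, and at what height, each solution crosses gives coordinates on
the plane. The slit lies on an axis of these coordinates, and a Jacobian
computation shows that they are quasiconformal.

The next two sections set up the equation in the halfplane and in the slit
plane. We then state the result and compare the argument with earlier ones.
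The fifth section constructs the barriers, the sixth studies the flow between
them, and the last contains the proof of Theorem \ref{thm:main}.

\subsection*{The Loewner equation in the halfplane}

Let $\HH$ be the upper halfplane and let $\lambda:[0,T]\to\R$ be continuous.
For $z\in\HH$ consider
$$\frac{\partial}{\partial t}g_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z.$$
Let $G_t$ be the set of $z\in\HH$ for which the solution exists on $[0,t]$.
Then $g_t$ maps $G_t$ conformally onto $\HH$; see \cite[Chapter 4]{La}. We say
that $\lambda$ generates the domains $G_t$. We write
$$\norm{\lambda}_{\frac12}=\sup_{s\ne t}\frac{\abs{\lambda(s)-\lambda(t)}}{\abs{s-t}^{1/2}},$$
and $\lambda\in\mathrm{Lip}(\frac12)$ means that this is finite. A
\emph{quasislit-halfplane} is a domain $F(\HH\setminus[0,i])$, where $F$ is a
quasiconformal map of the sphere with $F(\HH)=\HH$ and $F(\infty)=\infty$.

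A real translation of $\lambda$ only translates the domains, so we assume that
$\lambda(0)=0$. We extend $\lambda$ to $\R$ by setting $\lambda(t)=0$ for $t<0$
and $\lambda(t)=\lambda(T)$ for $t>T$. This does not change
$\norm{\lambda}_{\frac12}$.

\subsection*{The Loewner equation in the slit plane}

It is convenient to start the flow at time $-\infty$. A \emph{trajectory} is a
maximal solution $z(t)=x(t)+iy(t)\in\HH$ of $\dot z=2/Z$, where
$Z=z-\lambda(t)$. Thus
\begin{equation}\label{xy}
\dot x=\frac{2(x-\lambda)}{\abs{Z}^2},\qquad \dot y=-\frac{2y}{\abs{Z}^2}.
\end{equation}
The height $y$ is strictly decreasing, and a trajectory can be continued as
long as $\abs Z$ stays away from $0$. Since $\abs Z\ge y$, it is defined on an
interval $(-\infty,\tau)$. We call $\tau\le\infty$ its \emph{lifetime}.

For $t\le0$ the quantity $t-z(t)^2/4$ is constant along a trajectory. We call
it the \emph{label}. Each $\zeta\in\C$ is the label of exactly one trajectory,
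namely the one equal to $2i\sqrt{\zeta-t}$ for $t<\min(0,\re\zeta)$. We write
$\tau(\zeta)$ for its lifetime.

Let $L_t(w)$ be the label of the trajectory that is at $w\in\HH$ at time $t$.
Explicitly,
$$L_t(w)=t-\frac{w^2}{4}\quad(t\le0),\qquad L_t=L_0\circ g_t^{-1}\quad(t\ge0).$$
So $L_t(w)$ is $C^1$ in $(t,w)$, and $L_t$ maps $\HH$ conformally onto
$$\Omega_t=\{\zeta\in\C:\tau(\zeta)>t\}.$$
In particular $\Omega_0=\C\setminus(-\infty,0]$, and $\Omega_t=L_0(G_t)$ for
$t\ge0$. Differentiating the identity $L_t(z(t))=\text{const}$ in time, and then
in space, gives
\begin{equation}\label{pde}
\frac{\partial}{\partial t}L_t(w)=-\frac{2L_t'(w)}{w-\lambda(t)},\qquad
\frac{d}{dt}\log\abs{L_t'(z(t))}=\re\frac{2}{Z^2}.
\end{equation}
The square map and driving terms defined on all of $\R$ are used in this way by
Y. Wang \cite{W}.

\subsection*{Some results}

The following is the main theorem of \cite{L}. It was proved in \cite{MR} with
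an unspecified constant in place of 4.

\begin{thm}[Marshall--Rohde, Lind]\label{thm:lind}
Let $\lambda\in\mathrm{Lip}(\frac12)$ satisfy $\norm{\lambda}_{\frac12}<4$.
Then $G_t$ is a quasislit-halfplane for every $t\in(0,T]$.
\end{thm}

The proof in \cite{MR,L} estimates the hitting times of real solutions and
deduces that the welding homeomorphism is quasisymmetric. It then applies a
welding criterion for quasislits to approximating driving terms, which are
already known to generate slits, and passes to the limit by compactness.

S. Rohde, H. Tran and M. Zinsmeister \cite{RTZ} later found an elementary proof
that norm less than 4 gives a simple arc. They confine the backward flow to a
cone and then estimate derivatives; L. Schoug, A. Shekhar and F. Viklund
\cite{SSV} made the cone explicit. To pass from estimates of this kind to a
quasislit, one must still verify a geometric criterion for quasiarcs and invoke
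the corresponding extension theorem. For small norms, Tran \cite{T} obtains a
quasiarc from a holomorphic motion. H. Zhang and Zinsmeister \cite{ZZ} give a
short proof that the curve is simple, assuming that it exists.

We will prove the following form of the theorem, in which one map serves for
all times.

\begin{thm}\label{thm:main}
For each $c<4$ there is a constant $K$ with the following property. If
$\lambda(0)=0$ and $\norm{\lambda}_{\frac12}\le c$, then there is a
$K$-quasiconformal map $F$ of the sphere, with $F(\HH)=\HH$ and
$F(\infty)=\infty$, such that
$$G_t=F\bigl(\HH\setminus[0,2i\sqrt t\,]\bigr)\qquad\text{for all }t\in[0,T].$$
\end{thm}

Theorem \ref{thm:lind} follows by composing $F$ with a dilation. The proof uses
no welding, no approximation of $\lambda$, no compactness of families of maps,
no distortion theorem and no characterization of quasiarcs. What it needs about
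quasiconformal maps is listed in Lemma \ref{lem:qc}.

Several ingredients are borrowed. Building a quasiconformal map out of the
curves swept by a Loewner chain is J. Becker's idea \cite{B}; see P. Gumenyuk
and I. Hotta \cite{GH} for the halfplane. Their criteria do not apply to the
singular vector field $2/(z-\lambda)$, and we follow curves inside $\HH$ instead
of the boundary. The derivative estimate in Lemma \ref{lem:tip} is that of
\cite{RTZ}. The formula in Lemma \ref{lem:barrier} is a sup-convolution, a
standard device in the theory of viscosity solutions \cite{CIL}. What appears
to be new is the barrier itself, and its use as a coordinate system.

\subsection*{Keeping solutions away from the singularity}

We begin with the example that shows that 4 cannot be improved
\cite{L,KNK}. For $c\ge4$, choose $p\in(0,c)$ with $p(c-p)=4$ and put
$$\lambda(t)=c-c\sqrt{1-t},\qquad x(t)=c-p\sqrt{1-t},\qquad 0\le t\le1.$$
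Then $\norm{\lambda}_{\frac12}=c$ and $\dot x=2/(x-\lambda)$, and $x$ collides
with $\lambda$ at time 1. A real point whose solution collides with $\lambda$ by
time $t$ lies in the closure of $\HH\setminus G_t$ \cite[Chapter 4]{La}. So the
closure of $\HH\setminus G_1$ contains the two real points $0$ and $c-p$, and
it is not a slit.

When $c<4$ we have $p(c-p)<4$ for all $p$. The curves
$t\mapsto\lambda(s)-p\sqrt{s-t}$ then move to the right more slowly than the
real flow wherever they lie to the right of $\lambda$. Our barrier is an
envelope of such curves, with $p$ allowed to vary slowly so as to single out a
length scale $y$.

From now on, $\norm{\lambda}_{\frac12}\le c<4$.

\begin{lem}\label{lem:barrier}
There are a constant $C=C(c)$ and a locally Lipschitz function
$u:\R\times(0,\infty)\to\R$ such that $U=u(t,y)-\lambda(t)$ satisfies
$2y\le U\le Cy$ and, wherever the partial derivative in question exists,
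\begin{equation}\label{bounds}
\frac1C\le u_y\le C,\qquad -\frac Cy\le u_t\le\frac{2U}{U^2+y^2}.
\end{equation}
\end{lem}

\begin{proof}
Put $k=(4-c)/2$. Since $c+k<4$, we can choose $A\ge2$ so large that
$$\frac{(c+k)^2}{8}\le\frac{2A^2}{A^2+1}.$$
Put $M=Ae^{(c+1)/k}$ and define
$$u(t,y)=\sup_{s>t}\phi_s(t,y),\qquad \phi_s(t,y)=\lambda(s)-p\sigma,$$
where
$$\sigma=\sqrt{s-t},\qquad p=k\log\frac{\sigma}{My}.$$
The H\"older condition gives
\begin{equation}\label{holder}
(-c-p)\sigma\le\phi_s(t,y)-\lambda(t)\le(c-p)\sigma=My\,(c-p)e^{p/k}.
\end{equation}
When $p=-c-1$ we have $\sigma=Ay$, so $U\ge Ay$. The right side of
\eqref{holder} is less than $Ay$ unless $p$ lies in a compact interval that
depends only on $c$. Hence the supremum is attained, and at any maximizing $s$
the numbers $\abs p$, $\sigma/y$ and $y/\sigma$ are bounded in terms of $c$. In
particular $U\le Cy$. Moreover, near a given point $(t_0,y_0)$ only those $s$ in
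a compact subset of $(t_0,\infty)$ matter. The corresponding $\phi_s$ have
uniformly bounded gradients there, so $u$ is locally Lipschitz.

Let $s$ be maximizing at $(t,y)$. The smooth function $\phi_s$ touches $u$ from
below at that point, so any partial derivative of $u$ that exists there agrees
with that of $\phi_s$:
$$u_y=\frac{k\sigma}{y},\qquad u_t=\frac{p+k}{2\sigma}.$$
This gives all of \eqref{bounds} except the last inequality, which is clear if
$p+k\le0$. If $p+k>0$, then \eqref{holder} and $U\ge Ay$ give
$$U\,u_t\le\frac{(c-p)(p+k)}{2}\le\frac{(c+k)^2}{8}\le\frac{2U^2}{U^2+y^2}.
\qedhere$$
\end{proof}

The last inequality in \eqref{bounds} says that at the point $u(t,y)+iy$, the
flow moves to the right at least as fast as the barrier does. So a trajectory
that has reached the barrier does not come back.

\begin{lem}\label{lem:noreturn}
If a trajectory satisfies $x(t_0)\ge u(t_0,y(t_0))$, then its lifetime is
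infinite, and $x(t)>u(t,y(t))$ for all $t>t_0$.
\end{lem}

\begin{proof}
Let $y_0=y(t_0)$, and for $t_0\le t<\tau$ put
$$d=x(t)-u(t,y_0),\qquad X=x(t)-\lambda(t),\qquad U=u(t,y_0)-\lambda(t).$$
At times when $-y_0\le d\le0$ we have $y_0\le X\le U$. Since $y\le y_0$, and
since $X/(X^2+y_0^2)$ is decreasing for $X\ge y_0$, at almost all such times
$$\dot x=\frac{2X}{X^2+y^2}\ge\frac{2X}{X^2+y_0^2}\ge\frac{2U}{U^2+y_0^2}
\ge u_t(t,y_0),$$
that is, $\dot d\ge0$. As $d$ is locally Lipschitz and $d(t_0)\ge0$, it never
becomes negative. Therefore $\abs Z\ge X\ge U\ge2y_0$, and $\tau=\infty$.
Finally, $u$ is strictly increasing in its second variable, so
$x(t)\ge u(t,y_0)>u(t,y(t))$ for $t>t_0$.
\end{proof}

The reflection $z\mapsto-\bar z$ takes trajectories for $\lambda$ to
trajectories for $-\lambda$, and it conjugates their labels. Let $-v$ be the
function that Lemma \ref{lem:barrier} provides for $-\lambda$. At time $t$, the
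\emph{barriers} are the two disjoint curves $y\mapsto u(t,y)+iy$ and
$y\mapsto v(t,y)+iy$. They bound the wedge
$$W_t=\{x+iy:\ y>0,\ v(t,y)\le x\le u(t,y)\}.$$
The wedge contains the vertical ray above $\lambda(t)$, and with
$\delta=(C+1)^{-2}$ we have
\begin{equation}\label{cone}
(\im w)^2\ge\delta\,\abs{w-\lambda(t)}^2\qquad\text{for }w\in W_t.
\end{equation}
Lemma \ref{lem:noreturn} and its mirror image give the following.

\begin{cor}\label{cor}
A trajectory meets the barriers at most once, and if it meets them its lifetime
is infinite. If $z(t)\in W_t$, then $z(s)\in W_s$ for all $s<t$.
\end{cor}

\subsection*{The flow inside the wedge}

The next lemma identifies the label that corresponds to the vertex of $W_t$.

\begin{lem}\label{lem:tip}
There is a continuous function $\eta:\R\to\C$ such that $L_t(w)\to\eta(t)$ as
$w\to\lambda(t)$ within $W_t$, locally uniformly in $t$. Moreover
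$\tau(\eta(t))=t$ for all $t$, and $\eta(t)=t$ for $t\le0$.
\end{lem}

\begin{proof}
While a trajectory is in the wedge, \eqref{xy}, \eqref{pde} and \eqref{cone}
give
\begin{equation}\label{height}
-4\le\frac{d}{dt}\,y^2\le-4\delta
\end{equation}
and
$$\frac{d}{dt}\log\abs{L_t'(z(t))}
=\frac{2}{\abs Z^2}\Bigl(1-\frac{2y^2}{\abs Z^2}\Bigr)
\le-(1-2\delta)\frac{d}{dt}\log y.$$
So $y^{1-2\delta}\abs{L_t'(z(t))}$ is nonincreasing.

Let $\abs t\le N$, and let $w\in W_t$ with $\im w\le1$. Follow the trajectory
through $w$ back to time $-N$. By Corollary \ref{cor} it stays in the wedge, so
at time $-N$ we have $y^2\le1+8N$ and
$\abs{L_{-N}'(z)}=\abs z/2\le(C+1)y/2$. Hence
$$\abs{L_t'(w)}\le C_N(\im w)^{2\delta-1},$$
where $C_N$ depends only on $c$ and $N$. This bound is integrable along the
vertical ray, so $\eta(t)=\lim_{\epsilon\to0}L_t(\lambda(t)+i\epsilon)$ exists
uniformly for $\abs t\le N$ and is continuous. Integrating also along the
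horizontal segment from the ray to $w$, which lies in $W_t$ and has length at
most $C\im w$, we get $\abs{L_t(w)-\eta(t)}\le C_N'(\im w)^{2\delta}$. For
$t\le0$, the formula for $L_t$ gives $\eta(t)=t$.

Since $L_t:\HH\to\Omega_t$ is a homeomorphism and $\lambda(t)\notin\HH$, we have
$\eta(t)\notin\Omega_t$. Now let $s<t$ and $0<\epsilon\le1$. By Corollary
\ref{cor} and \eqref{height}, the trajectory that is at $\lambda(t)+i\epsilon$
at time $t$ lies at time $s$ in the compact set
$$E=\{w\in W_s:\ 4\delta(t-s)\le(\im w)^2\le1+4(t-s)\}\subset\HH.$$
So $L_t(\lambda(t)+i\epsilon)\in L_s(E)$, and therefore
$\eta(t)\in L_s(E)\subset\Omega_s$. Thus $s<\tau(\eta(t))\le t$ for every $s<t$.
\end{proof}

We also record the textbook facts that we need about quasiconformal maps. The
first is a case of the analytic definition, and the others are the removability
of lines and points and the reflection principle; see
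\cite[Sections IV.2 and I.8]{LV}.

\begin{lem}\label{lem:qc}
\begin{enumerate}
\item[(a)] Let $\Phi(t+ir)$ be a locally Lipschitz homeomorphism between plane
domains, with Jacobian $J=\im(\overline{\Phi_t}\,\Phi_r)$. If
$\abs{\Phi_t}^2+\abs{\Phi_r}^2\le KJ$ almost everywhere, then $\Phi$ is
$K$-quasiconformal.
\item[(b)] If $\Phi:\C\to\C$ is continuous and injective, and is
$K$-quasiconformal on $\C\setminus\R$, then it is $K$-quasiconformal on $\C$ and
$\Phi(\C)=\C$.
\item[(c)] A $K$-quasiconformal map of $\HH$ onto itself extends by reflection
to a $K$-quasiconformal map of the sphere.
\end{enumerate}
\end{lem}

\subsection*{Proof of Theorem \ref{thm:main}}

\begin{proof}
Define $\Phi:\C\to\C$ by setting, for $t\in\R$ and $y>0$,
\begin{align*}
\Phi(t-iy^2)&=L_t\bigl(u(t,y)+iy\bigr),\\
\Phi(t+iy^2)&=L_t\bigl(v(t,y)+iy\bigr),\\
\Phi(t)&=\eta(t).
\end{align*}
This map is locally Lipschitz off $\R$, and by Lemma \ref{lem:tip} it is
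continuous on $\C$. By Corollary \ref{cor} it is injective on $\C\setminus\R$.
Corollary \ref{cor} and Lemma \ref{lem:tip} also give
\begin{equation}\label{life}
\tau(\Phi(\zeta))=\infty\quad\text{for }\zeta\notin\R,\qquad
\tau(\Phi(t))=t\quad\text{for }t\in\R.
\end{equation}
Hence $\Phi$ is injective on all of $\C$. By invariance of domain, it is a
homeomorphism onto an open set.

Next we bound the dilatation in the lower halfplane. Write $r=-y^2$,
$w=u(t,y)+iy$ and $Z=w-\lambda(t)=U+iy$. By \eqref{pde}, almost everywhere
$$\Phi_t=-\frac{L_t'(w)}{y}\,\alpha,\qquad \Phi_r=-\frac{L_t'(w)}{y}\,\beta,$$
where
$$\alpha=y\Bigl(\frac2Z-u_t\Bigr),\qquad \beta=\frac{u_y+i}{2}.$$
By \eqref{bounds}, $\abs\alpha$ and $\abs\beta$ are bounded in terms of $c$. By
\eqref{bounds} and \eqref{cone},
$$\im(\bar\alpha\beta)
=\frac y2\Bigl(\frac{2U}{U^2+y^2}-u_t\Bigr)+\frac{y^2}{\abs Z^2}\,u_y
\ge\frac{\delta}{C}.$$
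The common factor $L_t'(w)/y$ cancels from the inequality in Lemma
\ref{lem:qc}(a), which therefore holds with a constant $K=K(c)$. In the upper
halfplane $\Phi(\zeta)=\overline{\Psi(\bar\zeta)}$, where $\Psi$ is the
corresponding map for $-\lambda$, so the same bound holds there. By Lemma
\ref{lem:qc}(b), $\Phi$ is a $K$-quasiconformal map of $\C$ onto $\C$.

Since $\Phi$ is onto, \eqref{life} shows that
$$\Omega_t=\Phi\bigl(\C\setminus(-\infty,t]\bigr)\qquad\text{for all }t.$$
In particular $\Phi$ maps $\Omega_0=L_0(\HH)$ onto itself. So
$$F=L_0^{-1}\circ\Phi\circ L_0$$
is a $K$-quasiconformal map of $\HH$ onto itself, and $F(z)\to\infty$ as
$z\to\infty$. Extend it to the sphere by Lemma \ref{lem:qc}(c). For $t\ge0$, the
map $L_0(z)=-z^2/4$ takes $\HH\setminus[0,2i\sqrt t\,]$ onto
$\C\setminus(-\infty,t]$. Therefore
$$F\bigl(\HH\setminus[0,2i\sqrt t\,]\bigr)=L_0^{-1}(\Omega_t)=G_t.\qedhere$$
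\end{proof}

\end{document}
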